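\documentclass[aps,onecolumn,amsmath,amssymb]{revtex4-1}
\begin{document}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Re{\mathrm{Re}\,}
\def\Im{\mathrm{Im}\,}

\title{Oscillators on a ring with power-law interactions: Instability of non-uniform states and proof of the dominance of the mean-field mode}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider phase oscillators with distributed natural frequencies on a ring, with a coupling that falls off as the power $-\alpha$ of the distance, $0<\alpha<1$. Simulations by Gupta, Potters and Ruffo indicated that, although many spatial Fourier modes grow out of the unsynchronized state, only the uniform (``mean-field'') mode survives. We prove two forms of this dominance in the continuum limit, for every coupling strength and every $\alpha$ in this range. First, every partially locked state that is not uniform in space has a real, positive growth rate. For symmetric unimodal frequency distributions, the Gaussian included, the mean-field state is thus the only linearly stable one above threshold. Second, for Lorentzian distributions and their finite centered mixtures, we treat the full nonlinear dynamics. Above threshold, for an open and dense set of initial densities, all non-zero spatial modes decay and the zero mode tends to its mean-field value.
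\end{abstract}
\maketitle

\section{Introduction: The model}

Oscillators of unequal natural frequencies can lock to a common rhythm when they interact strongly enough, as is seen in heart cells, fireflies and arrays of Josephson junctions \cite{PRK}. The standard description of this transition is the Kuramoto model \cite{Kuramoto,Strogatz}, in which all pairs interact equally. If the frequency density $g(\omega)$ is even and unimodal, synchrony sets in at the coupling $K_c=2/(\pi g(0))$.

To let the interaction depend on distance, one places $N$ oscillators at the points $x_j=j/N$ of a ring of unit length and writes \cite{RW,GPR}
\be
\frac{d\theta_i}{dt}=\omega_i+\frac{K}{\widetilde N}\sum_{j\ne i}\frac{\sin(\theta_j-\theta_i)}{d(x_j-x_i)^\alpha}.
\label{model}
\ee
Here $d(x)$ is the distance from $x$ to the nearest integer, and $\widetilde N=\sum_{j\ne i}d(x_j-x_i)^{-\alpha}$. We take $0<\alpha<1$; the case $\alpha=0$ is the Kuramoto model. Spatial order is measured by $r_m=N^{-1}|\sum_j e^{i(\theta_j+2\pi m x_j)}|$.

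Gupta, Potters and Ruffo \cite{GPR} linearized the continuum limit of Eq.~(\ref{model}) about the unsynchronized state, and found that the $m$th mode grows above a threshold $K_c^{(m)}$, with $K_c=K_c^{(0)}<K_c^{(1)}<\cdots$. In their simulations, all $r_m$ with $m\neq0$ eventually decayed while $r_0$ saturated. They left the proof of this dominance open. For identical oscillators with noise, Gupta, Campa and Ruffo \cite{GCR} made the same observation, computed numerically the spectrum about the uniform synchronized state, and suggested that this state is a global attractor. Later analytical work includes the bifurcation at threshold for bounded kernels \cite{CM}, and relaxation for singular kernels when the phases are confined to less than a half circle \cite{CHWZ}. For $\alpha=0$, local stability of the partially locked state was studied in Refs.~\cite{MS,DFG}. None of these results excludes other attractors of Eq.~(\ref{model}) far from threshold. This is a real possibility, since rings with other attractive kernels do have stable twisted states \cite{WSG,OWL}.

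In this paper, we establish the following for the continuum limit, with $K>0$ and $0<\alpha<1$ arbitrary.

\medskip\noindent
\textbf{(A)} \emph{Let $g$ be even, bounded, and continuous at $0$. Every stationary partially locked state that is not uniform in space is linearly unstable, with a real growth rate. If $g$ is also non-increasing on $[0,\infty)$ and $K>K_c$, the only linearly stable stationary state, up to a global phase, is the synchronized state of the model with $\alpha=0$.}

\medskip\noindent
\textbf{(B)} \emph{Let $g$ be a finite mixture of Lorentzians centered at $0$, and let $K>K_c$. The initial densities contain a set $\mathcal O$, open and dense in the $L^1$ distance, on which}
\be
\lim_{t\to\infty}r_0(t)=r_*,\qquad \lim_{t\to\infty}\ \sup_{m\ne0}r_m(t)=0,
\label{dominance}
\ee
\emph{where $r_*>0$ is the synchronized order parameter for $\alpha=0$. For a single Lorentzian, $\mathcal O$ is also dense among the initial densities that do not depend on frequency.}
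\medskip

The main step is to perturb an arbitrary pattern by sliding only the part of it that lies on one half of the ring. We show that some choice of the half always gives an unstable direction. Using the spatial derivative as a test function goes back to Casten and Holland and to Matano \cite{CH}. For scalar nonlocal equations, one can use its absolute value to show that stable periodic solutions are constant \cite{CCM}, but that argument does not apply to a complex order parameter. Averaging a second variation over a family of deformations is an idea of Lawson and Simons, applied to harmonic maps by Xin \cite{LS}. What is new here is the choice of family, which matches the power-law kernel throughout $0<\alpha<1$.

The paper is arranged as follows. Section \ref{sec2} derives the dispersion relation about a general stationary state and proves (A). Section \ref{sec3} treats the nonlinear dynamics and proves (B). Section \ref{sec4} contains our conclusions, and three technical steps are deferred to the Appendices.

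\section{Continuum limit analysis}
\label{sec2}

For $N\to\infty$, the system is described by the probability density $\rho(\theta;\omega,x,t)$ of the phase among the oscillators of frequency $\omega$ at position $x$. Let $W(x)=\kappa\,d(x)^{-\alpha}$, where $\kappa=(1-\alpha)2^{-\alpha}$ makes $\int_0^1W\,dx=1$. We also write $W$ for convolution with this kernel. The continuity equation of Ref.~\cite{GPR} reads
\be
\frac{\partial\rho}{\partial t}+\frac{\partial}{\partial\theta}\Big[\big(\omega+\Im(He^{-i\theta})\big)\rho\Big]=0,\qquad
H=KWZ,\qquad Z(x,t)=\int d\omega\,d\theta\ g\,\rho\,e^{i\theta},
\label{cont}
\ee
and $r_m=|\int_0^1 Ze^{2\pi imx}dx|$. We treat complex numbers as real vectors, with $u\cdot v=\Re(\bar uv)$ and $\langle u,v\rangle=\int_0^1u\cdot v\,dx$. The norms $\|\cdot\|_p$ refer to the variable $x$, and $c,C$ denote positive constants.

The Fourier coefficients $\mu_m$ of $W$ ($\kappa\Lambda_m$ in Ref.~\cite{GPR}) are real, with $\mu_0=1$ and $\mu_m<1$ otherwise. Rescaling the integral gives $\mu_m=O(|m|^{\alpha-1})$. The operator $W$ is compact on $L^2$ and on the continuous functions, and it maps bounded functions to continuous ones. Since the kernel lies in $L^p$ for some $p>1$, repeated use of Young's inequality shows that an $L^2$ solution of $\eta=W(\chi\eta)$, with $\chi(x)$ a bounded matrix, is continuous.

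\subsection{Stationary states and the dispersion relation}

The moments $\rho_k=\int e^{ik\theta}\rho\,d\theta$ obey $\partial_t\rho_k=k[i\omega\rho_k+(H\rho_{k-1}-\bar H\rho_{k+1})/2]$. These equations are solved by $\rho_k=z^k$, $k\ge0$, provided that \cite{OA}
\be
\dot z=iwz+\tfrac12(H-\bar Hz^2)
\label{riccati}
\ee
with $w=\omega$. It is useful to allow $\Im w>0$. For constant $H$ with $|H|=R$, the only rest point in the open unit disc is then
\be
\beta(w;H)=\frac{H}{q-iw},\qquad q=\sqrt{R^2-w^2},\quad \Re q>0.
\ee
On the real axis, the limiting values are $q=\sqrt{R^2-\omega^2}$ for $|\omega|<R$, and $q=-i\,\mathrm{sgn}(\omega)\nu$ with $\nu=\sqrt{\omega^2-R^2}$ for $|\omega|>R$.

The moments $\rho_k=\beta^k$ describe the usual partially locked distribution. Oscillators with $|\omega|<R$ rest at their attracting phase, and the others drift with a density inversely proportional to their speed. As is customary, we discard equilibria in which a positive fraction of the oscillators rests at the repelling phase (see Ref.~\cite{MS}). Because $g$ is even,
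\be
\int g\beta\,d\omega=\Psi(H)\equiv h(R)\frac HR,\qquad h(R)=R\int_{-1}^1g(Rs)\sqrt{1-s^2}\,ds .
\ee
By a \emph{stationary state} we therefore mean a bounded solution of
\be
H=KWZ,\qquad Z=\Psi(H).
\label{sc}
\ee
The Jacobian $D\Psi$ is symmetric. Its eigenvalues are $h'(R)=\int_{-1}^1g(Rs)s^2(1-s^2)^{-1/2}ds$ along $H$ and $h(R)/R$ across it. Both are non-negative, bounded and continuous, and both tend to $\pi g(0)/2$ as $R\to0$. Thus $\Psi$ is $C^1$ and Lipschitz.

Non-uniform solutions do exist. For example, the twisted state $H=Re^{2\pi imx}$ solves Eq.~(\ref{sc}) if $K\mu_mh(R)=R$, which has a positive root whenever $K>K_c^{(m)}=K_c/\mu_m$.

Now add $\eta(x)e^{\lambda t}$ to a stationary field, with $\lambda>0$. Since $iw-\bar H\beta=-q$, the linearization of Eq.~(\ref{riccati}) has the solution $\delta\beta\,e^{\lambda t}$, where
\be
\delta\beta(w)=\frac{\eta-\beta^2\bar\eta}{2(\lambda+q)}.
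\label{dbeta}
\ee
The corresponding solution of the linearized continuity equation is $\delta\rho_k=k\beta^{k-1}\delta\beta\,e^{\lambda t}$. Write $\int g\,\delta\beta\,d\omega=\chi_\lambda\eta$. Self-consistency gives the dispersion relation
\be
\eta=KW\chi_\lambda\eta,\qquad \eta\ne0.
\label{disp}
\ee
The matrix $\chi_\lambda(x)$ multiplies the components of $\eta$ along and across $H(x)$ by $\chi_{\parallel,\perp}=\int g\,(1\mp\beta^2)/[2(\lambda+q)]\,d\omega$, with $\beta=\beta(\omega;R)$ and $R=|H(x)|$. Pairing $\omega$ with $-\omega$, we get
\be
\begin{split}
\chi_\parallel&=\int_{|\omega|<R}\frac{\omega^2}{R^2}\,\frac{g\,d\omega}{\lambda+q}
+2\int_0^\infty g\,b_\parallel\,\frac{\lambda\,d\nu}{\lambda^2+\nu^2},\qquad b_\parallel=\frac{s}{1+s},\\
\chi_\perp&=\int_{|\omega|<R}\frac{q^2}{R^2}\,\frac{g\,d\omega}{\lambda+q}
+2\int_0^\infty g\,b_\perp\,\frac{\lambda\,d\nu}{\lambda^2+\nu^2},\qquad b_\perp=\frac{s^2}{1+s}.
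\end{split}
\label{chi}
\ee
In the second terms, $\omega=\sqrt{R^2+\nu^2}$ and $s=\nu/\omega$. For $R>0$, both weights $b$ increase with $\nu$ from $0$ to $1/2$. For $R=0$ they equal $1/2$, and we recover the dispersion relation of Ref.~\cite{GPR}. The same formulas hold for complex $\lambda$ once the two components of $\eta$ are allowed to be complex. We call a state \emph{linearly stable} if Eq.~(\ref{disp}) has no solution with $\Re\lambda>0$, and linearly unstable otherwise.

If $g$ is replaced by $1$, both expressions in Eq.~(\ref{chi}) equal $\pi/2$. Indeed, $(1\mp\beta^2)/[2(\lambda+q)]$ is holomorphic in the upper half of the $w$ plane and behaves as $i/(2w)$ at infinity, so its integral may be moved to a large semicircle. All integrands in Eq.~(\ref{chi}) are non-negative for real $\lambda>0$. Hence, uniformly in $R$,
\be
0\le\chi_{\parallel,\perp}\le\min\Big(\frac1\lambda,\ \frac\pi2\sup g\Big),\qquad |\partial_\lambda\chi_{\parallel,\perp}|\le\frac1{\lambda^2}.
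\label{bounds}
\ee
As $\lambda\to0^+$ at fixed $R>0$, the second terms in Eq.~(\ref{chi}) vanish because $b(0)=0$, while the first terms tend to $h'(R)$ and $h(R)/R$. For $R=0$ the limit is $\pi g(0)/2$. Thus, at every $x$,
\be
\chi_\lambda\to\chi_0\equiv D\Psi(H).
\label{limit}
\ee

\subsection{Instability of the non-uniform states}

Let $H$ be any non-constant solution of Eq.~(\ref{sc}), so that $Z$ is non-constant too. The operator $W$ raises the $L^2$ Sobolev index by $1-\alpha$, and the Lipschitz map $\Psi$ preserves every Sobolev index between $0$ and $1$. After finitely many steps, we find that $H$ and $Z$ have square-integrable derivatives in $x$. These satisfy
\be
H'=KWZ',\qquad Z'=\chi_0H'.
\label{zeromode}
\ee

Introduce the compact symmetric operators $T_\lambda=K\chi_\lambda^{1/2}W\chi_\lambda^{1/2}$, $\lambda\ge0$. For a bounded real function $f$, set $u=f\chi_0^{1/2}H'$. Equation (\ref{zeromode}) gives $\langle u,u\rangle=K\langle f^2Z',WZ'\rangle$ and $\langle u,T_0u\rangle=K\langle fZ',W(fZ')\rangle$. Subtracting and symmetrizing,
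\be
Q(f)\equiv\langle u,u\rangle-\langle u,T_0u\rangle=\frac K2\iint dx\,dy\ W(x-y)\,[f(x)-f(y)]^2\,Z'(x)\cdot Z'(y).
\label{Q}
\ee

Let $f_a$ be the indicator of the half ring $[a,a+1/2)$. The set of $a$ for which this arc contains exactly one of $x$ and $y$ has measure $2d(x-y)$. Averaging over $a$ therefore turns the kernel $d^{-\alpha}$ into $d^{1-\alpha}$:
\be
\int_0^1Q(f_a)\,da=K\kappa\iint dx\,dy\ d(x-y)^{1-\alpha}\,Z'(x)\cdot Z'(y).
\label{average}
\ee
The new kernel is of negative type in the sense of Schoenberg \cite{Schoenberg}, as we now check. For $m\ne0$, an integration by parts gives
\be
\int_0^1d(x)^{1-\alpha}e^{-2\pi imx}dx=-\frac{1-\alpha}{\pi|m|}\,S_m,\qquad S_m=\int_0^{1/2}\frac{\sin(2\pi|m|x)}{x^\alpha}\,dx .
\ee
The integral $S_m$ consists of $|m|$ half waves of alternating sign and strictly decreasing size, and the first is positive. Hence $S_m>0$. The mode $m=0$ does not contribute to Eq.~(\ref{average}), because $Z'$ has zero mean. In terms of the Fourier coefficients $Z_m$ of $Z$, we obtain
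\be
\int_0^1Q(f_a)\,da=-4\pi K\kappa(1-\alpha)\sum_{m\ne0}|m|\,S_m\,|Z_m|^2<0 .
\label{key}
\ee

It follows that $\langle u,T_0u\rangle>\langle u,u\rangle$ for some $a$. By Eqs.~(\ref{bounds}) and (\ref{limit}) and dominated convergence, the same inequality holds for $T_\lambda$ when $\lambda$ is small. The top of the spectrum of $T_\lambda$ thus exceeds $1$ for small $\lambda$. By Eq.~(\ref{bounds}), it is continuous in $\lambda>0$ and tends to $0$ as $\lambda\to\infty$. It therefore equals $1$ at some $\lambda>0$, and by compactness $T_\lambda v=v$ for some $v\ne0$. The function $\eta=KW\chi_\lambda^{1/2}v$ satisfies $\chi_\lambda^{1/2}\eta=v$, and so solves Eq.~(\ref{disp}). This proves the first part of (A). No assumption was made on the shape or the amplitude of the pattern.

\subsection{Stability of the uniform states}

Now let $g$ be non-increasing on $[0,\infty)$, and let $K>K_c$. The function $h(R)/R$ falls from $1/K_c$ to $0$, and does so strictly once it is below $1/K_c$. The uniform states are therefore $H=0$ and $H=R_*e^{i\psi}$, where $R_*$ is the unique positive root of $Kh(R)=R$. We have $r_*=R_*/K$ and $Kh'(R_*)\le1$. For a uniform state, Eq.~(\ref{disp}) separates into the scalar equations
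\be
K\mu_m\chi_{\parallel,\perp}(\lambda)=1.
\label{scalar}
\ee
For $H=0$ and $m=0$, the left side goes from $K/K_c>1$ to $0$ as $\lambda$ increases, so there is a positive root.

For $R=R_*$, the case $m=0$ is that of Ref.~\cite{MS}, and the following argument covers all $m$. Write $g$ as a positive superposition of indicators of intervals $[-\gamma,\gamma]$. An interval with $\gamma\le R$ contributes to $\chi_{\parallel,\perp}$ a positive superposition of the functions $1/(\lambda+q)$, $q>0$. An interval with $\gamma>R$ contributes $\pi/2$ minus the part from $|\omega|>\gamma$, that is,
\be
2\int_0^\infty\Big[\frac12-b(\nu)\,\mathbf 1_{\{\nu^2>\gamma^2-R^2\}}\Big]\frac{\lambda\,d\nu}{\lambda^2+\nu^2}.
\ee
The bracket is non-increasing and tends to zero, so this is a positive superposition of the functions $\arctan(\nu/\lambda)$, $\nu>0$.

For $\Re\lambda>0$, both kinds of function have an imaginary part of sign opposite to that of $\Im\lambda$. Both are also positive and strictly decreasing on the positive real axis. A root of Eq.~(\ref{scalar}) with $\Re\lambda>0$ must therefore be real. But for real $\lambda>0$ we have $K\mu_m\chi_{\parallel,\perp}(\lambda)<K\chi_{\parallel,\perp}(0^+)\le1$. There is thus no such root, which completes the proof of (A).

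\section{Long-time dynamics of the spatial Fourier modes}
\label{sec3}

We turn to the nonlinear problem. For $\Im w>0$ and $|\zeta|<1$, define the Poisson kernels
\be
L_w(\omega)=\frac{\Im w}{\pi|\omega-w|^2},\qquad P_\zeta(\theta)=\frac{1-|\zeta|^2}{2\pi|e^{i\theta}-\zeta|^2}.
\ee
In this Section, $K>K_c$ and $g=\sum_{j=1}^Jp_jL_{i\Delta_j}$, with $p_j,\Delta_j>0$ and $\sum_jp_j=1$. The initial density $\rho_{\rm in}(\theta;\omega,x)$ is any non-negative measurable function that is normalized in $\theta$. The distance between two such densities is $\int dx\,d\omega\,d\theta\ g\,|\rho_{\rm in}-\tilde\rho_{\rm in}|$.

\subsection{Reduction to a forced gradient flow}

The reduction uses the M\"obius structure of the phase dynamics \cite{MMS}, and the attraction to the Ott--Antonsen family \cite{OA,DF}. We need a version of the latter that is locally uniform in the initial density.

For a given field $H(x,t)$, let $M_t^w(\zeta)$ be the solution of Eq.~(\ref{riccati}) at position $x$ that starts from $\zeta$. For real $w$ and $|\zeta|=1$, this is the motion of $e^{i\theta}$. Solving Eq.~(\ref{cont}) by characteristics thus gives
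\be
Z(x,t)=\int d\omega\,d\theta\ g\,\rho_{\rm in}\,M_t^\omega(e^{i\theta}),\qquad |H|\le K.
\label{char}
\ee
Appendix \ref{appA} shows that the solution exists and is unique, and that on finite time intervals $H$ depends continuously on $\rho_{\rm in}$ in the supremum norm. It also proves the following estimate. Let $\Im w\geq\delta>0$, and let $z,\tilde z$ solve Eq.~(\ref{riccati}) with fields $H,\tilde H$ bounded by $K$. If they start in a given compact subset of the open unit disc, they remain in such a subset, and
\be
|z-\tilde z|(t)\le Ce^{-\delta t}|z-\tilde z|(0)+C\int_0^te^{-\delta(t-s)}|H-\tilde H|(s)\,ds .
\label{contract}
\ee

We call an initial density \emph{elementary} if it is bounded away from zero and has the form
\be
g\rho_{\rm in}=\sum_{j=1}^Jp_jL_{i\Delta_j}P_{\zeta_j(x)}+\sum_{a=1}^nc_a(x)\,L_{w_a}\big[P_{\zeta_a^+(x)}-P_{\zeta_a^-(x)}\big].
\label{elem}
\ee
Here the $c_a$ are real continuous functions, the $\zeta$'s are continuous with values in the open disc, and $\Im w_a>0$. Elementary densities are dense (Appendix \ref{appB}). The function $M_t^w(\zeta)$ is bounded, holomorphic in $w$ and $\zeta$, and continuous up to the boundaries. For an elementary density, Poisson's formula therefore turns Eq.~(\ref{char}) into
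\be
Z=\sum_jp_jv_j+\sum_ac_a(v_a^+-v_a^-),\qquad v_j=M_t^{i\Delta_j}(\zeta_j),\quad v_a^\pm=M_t^{w_a}(\zeta_a^\pm).
\label{Zelem}
\ee

For any solution, elementary or not, define
\be
z_j=M_t^{i\Delta_j}(0),\qquad Y=\sum_jp_jz_j,\qquad \xi=KW(Z-Y),
\ee
so that $H=KWY+\xi$. The $z_j$ are continuous in $x$. For elementary data, Eqs.~(\ref{contract}) and (\ref{Zelem}) give $\|Z-Y\|_\infty\le Ce^{-\delta t}$, where $\delta$ is the least of the $\Delta_j$ and $\Im w_a$. This bound holds for every driving field with $|H|\le K$.

Now take any $\rho_{\rm in}$ and any $\epsilon>0$, and fix an elementary density within $\epsilon$ of $\rho_{\rm in}$. At fixed $H$, the map (\ref{char}) from the density to $Z\in L^1$ is linear, with norm at most $1$. Hence there is a time $T$ such that, for \emph{every} initial density within $\epsilon$ of $\rho_{\rm in}$,
\be
\|Z-Y\|_1\le3\epsilon,\qquad \|\xi\|_\infty\le C\epsilon^{1-\alpha}\qquad(t\ge T).
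\label{uniform}
\ee
The second bound follows from Eq.~(\ref{Wbound}) of Appendix \ref{appA}. In particular, $\|Z-Y\|_1$ and $\|\xi\|_\infty$ tend to zero along every solution.

Equation (\ref{riccati}) for the $z_j$ can be written as
\be
\dot z_j=-A_j(G_j-\xi),\qquad A_j\eta=\tfrac12(\eta-z_j^2\bar\eta),\qquad G_j=\frac{2\Delta_jz_j}{1-|z_j|^2}-KWY.
\label{grad}
\ee
The real-linear map $A_j$ is symmetric, with positive eigenvalues $(1\pm|z_j|^2)/2$. In the inner product $\sum_jp_j\langle u_j,v_j\rangle$, the vector $G$ is the gradient of
\be
F(z)=-\sum_jp_j\Delta_j\int_0^1\ln(1-|z_j|^2)\,dx-\frac K2\langle Y,WY\rangle .
\ee
At a zero of $G$ we have $z_j=\beta(i\Delta_j;H)$ with $H=KWY$. Poisson's formula gives $\sum_jp_j\beta(i\Delta_j;H)=\Psi(H)$, so the zeros of $G$ correspond to the stationary states (\ref{sc}). In the same way,
\be
\sum_jp_j\,\delta\beta(i\Delta_j)=\chi_\lambda\eta\qquad(\lambda\ge0),
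\label{link}
\ee
where the case $\lambda=0$ follows from Eq.~(\ref{limit}).

Let $\Gamma$ be the circle of zeros of $G$ with $H=R_*e^{i\psi}$. We define $\mathcal O$ as the set of initial densities for which $\mathrm{dist}(z(t),\Gamma)\to0$ in the supremum norm. Since $\|Z-Y\|_1\to0$, Eq.~(\ref{dominance}) holds on $\mathcal O$. It remains to show that $\mathcal O$ is open and dense.

\subsection{The set $\mathcal O$ is open}

Linearize Eq.~(\ref{grad}), with $\xi=0$, at a point of $\Gamma$, in the space of continuous functions. The resulting operator $-A\,DG$ is multiplication by $-(R_*^2+\Delta_j^2)^{1/2}$ plus a compact operator. Its spectrum in $\Re\lambda\ge-\min_j\Delta_j$ therefore consists of finitely many eigenvalues of finite multiplicity. These are real and semisimple, because the operator is symmetric in the inner product weighted by $A^{-1}$.

By Eq.~(\ref{link}), an eigenvector with $\lambda\ge0$ has the form (\ref{dbeta}), with $\eta$ solving Eq.~(\ref{disp}). Result (A) excludes $\lambda>0$. For $\lambda=0$, Eq.~(\ref{scalar}) becomes $K\mu_mh'(R_*)=1$ or $\mu_m=1$. The first is impossible, since $g'(\omega)<0$ for $\omega>0$ implies $0<Kh'(R_*)<1$. The second leaves only the global rotation of phase.

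Near $\Gamma$, use the moduli of the $z_j$, and their phases relative to the spatial mean of the phase of $z_1$. In these coordinates, $\Gamma$ is a single equilibrium whose spectrum lies in $\Re\lambda\le-c$, and the forcing is $O(\|\xi\|_\infty)$. The variation-of-constants formula then gives an $\epsilon_0>0$ with the following property. If $\mathrm{dist}(z(T),\Gamma)\le\epsilon_0$, if $\|\xi(t)\|_\infty\le\epsilon_0$ for $t\ge T$, and if $\|\xi\|_\infty\to0$, then $\mathrm{dist}(z(t),\Gamma)\to0$.

Let $\rho_{\rm in}\in\mathcal O$. By Eq.~(\ref{uniform}), the two conditions on $\xi$ hold for some $T$ throughout a neighborhood of $\rho_{\rm in}$. Increase $T$ until the solution starting from $\rho_{\rm in}$ has $\mathrm{dist}(z(T),\Gamma)\le\epsilon_0/2$. By continuous dependence on $[0,T]$, the first condition then holds throughout a smaller neighborhood. Hence $\mathcal O$ is open.

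\subsection{The set $\mathcal O$ is dense}

It suffices to approximate each elementary density by members of $\mathcal O$. We fix the $c_a$ and $w_a$ in Eq.~(\ref{elem}), and vary only the $\zeta$'s. Equations (\ref{riccati}) and (\ref{Zelem}), with $H=KWZ$, form a closed differential equation for $v=(v_j,v_a^\pm)$ in the separable Banach space $X$ of continuous $\mathbb C^{J+2n}$-valued functions on the ring.

The open set where all components have modulus less than $1$ is forward invariant. On it, the flow $\Phi_t$ is smooth. It is also an open map, since the equation can be solved backward near any finite piece of orbit. The initial values for which Eq.~(\ref{elem}) is elementary form an open subset $B$ of $X$, and the density depends continuously on them.

For initial values in $B$, the forcing $\xi$ decays exponentially. Appendix \ref{appC} shows that $z(t)$ then converges uniformly to a zero of $G$. Hence $H$ converges uniformly to a stationary field $H_*$. By Eq.~(\ref{contract}), each component of $v$ converges to $\beta(w;H_*)$, with its own value of $w$. Call the limit $v_*$.

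Suppose that $H_*$ is not of the form $R_*e^{i\psi}$. By Section \ref{sec2}, Eq.~(\ref{disp}) then has a continuous solution $\eta$ with $\lambda>0$. Define $\delta v$ componentwise by Eq.~(\ref{dbeta}). The terms $\delta v_a^+$ and $\delta v_a^-$ cancel in Eq.~(\ref{Zelem}), so Eq.~(\ref{link}) shows that $\delta v$ is an eigenvector, with eigenvalue $\lambda$, of the linearization $\mathcal L$ at $v_*$.

We now use the standard argument by which typical orbits avoid saddles \cite{Henry}. The operator $\mathcal L$ is multiplication by $-q$, with $\Re q\ge c$, plus a compact operator. Thus $X=X_u\oplus X_c$, where $X_u\ne\{0\}$ is the finite-dimensional spectral subspace for $\Re\lambda>0$. Choose an equivalent norm $\max(|y_u|,|y_c|)$ in which $e^{\mathcal L}$ stretches $X_u$ by at least $\sigma_u$ and $X_c$ by at most $\sigma_c$, with $1\le\sigma_c<\sigma_u$. On a small closed ball $U$ about $v_*$, the map $\Phi_1-e^{\mathcal L}$ has Lipschitz constant less than $(\sigma_u-\sigma_c)/2$.

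If the difference $y$ of two points of $U$ satisfies $|y_u|\ge|y_c|$, so does the difference of their images under $\Phi_1$, and it is longer by a factor of at least $(\sigma_u+\sigma_c)/2>1$. Consequently, the closed set
\be
\Sigma_U=\{v:\ \Phi_k(v)\in U\ \text{for all integers } k\ge0\}
\ee
contains no two points that differ by a non-zero vector of $X_u$. It is therefore nowhere dense.

Since $X$ is separable, the interiors of countably many such balls cover all the unstable equilibria. An initial value whose orbit converges to one of them lies in one of the countably many sets $\Phi_k^{-1}(\Sigma_U)$. Each of these is nowhere dense, because $\Phi_k$ is continuous and open. By Baire's theorem, the remaining initial values are dense in $B$. For them $H_*=R_*e^{i\psi}$, so their densities belong to $\mathcal O$.

For a single Lorentzian and a density that does not depend on $\omega$, one may take all $w_a=i\Delta_1$ (Appendix \ref{appB}). Every density used above is then independent of $\omega$ as well. This completes the proof of (B).

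\medskip
For a single Lorentzian of width $\Delta$, the limit is explicit: $K_c=2\Delta$ and $r_*=\sqrt{1-2\Delta/K}$. Linearizing Eq.~(\ref{grad}) on $\Gamma$ gives, for the $m$th spatial mode, the amplitude and phase relaxation rates
\be
K-\Delta-\Delta\mu_m,\qquad (K-\Delta)(1-\mu_m).
\ee
The set $\mathcal O$ cannot be replaced by the set of all synchronizing initial densities. If $\rho_{\rm in}=P_\zeta$ with $\zeta=r(0)e^{2\pi imx}$ and $0<r(0)<1$, then $Z=r(t)e^{2\pi imx}$ with $\dot r=-\Delta r+K\mu_mr(1-r^2)/2$. For $K>K_c^{(m)}$, this solution converges to a twisted state.

\section{Concluding remarks}
\label{sec4}

We have studied the continuum limit of the power-law ring at arbitrary coupling. Each threshold $K_c^{(m)}$, $m\neq0$, gives rise to non-uniform stationary states, but none of these, nor any other non-uniform partially locked state, is linearly stable. The reason is Eq.~(\ref{key}), which rests on the concavity of $x^{1-\alpha}$. For Lorentzian mixtures, we combined this fact with the gradient structure to prove that the mean-field mode alone survives, for an open and dense set of initial densities.

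Equation (\ref{key}) uses only that $\Psi$ is $C^1$ and Lipschitz, with a non-negative symmetric Jacobian. It therefore also applies to the noisy model of Ref.~\cite{GCR} at temperature $T$, for which $K=1$ and $h(R)=I_1(R/T)/I_0(R/T)$. There, $Q(f)$ is the second variation of the free energy along the von Mises profiles with $\delta Z=fZ'$. Hence no non-uniform stationary state of that model is even a local minimum of the free energy.

Two questions remain. For the Gaussian distribution used in the simulations of Ref.~\cite{GPR}, we have proved (A) but not (B), so time-dependent attractors are not excluded in that case. Moreover, our results take the limit $N\to\infty$ first, and give no bounds at finite $N$ that are uniform in time.

\appendix

\section{Estimates for driven oscillators}
\label{appA}

For two solutions of Eq.~(\ref{riccati}) with the same $w$, direct computation gives
\be
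\frac{d|z|^2}{dt}=-2(\Im w)|z|^2+(1-|z|^2)\,H\cdot z,
\label{A1}
\ee
\be
\frac{d(z-\tilde z)}{dt}=\Big[iw-\frac{\bar H(z+\tilde z)}2\Big](z-\tilde z)+\frac{(H-\tilde H)-\overline{(H-\tilde H)}\,\tilde z^2}{2}.
\label{A2}
\ee
By Eq.~(\ref{A1}), the closed unit disc is forward invariant when $\Im w\ge0$. By Eq.~(\ref{A2}), solutions with the same starting point differ by at most $\int_0^te^{K(t-s)}|H-\tilde H|\,ds$. Picard iteration of Eq.~(\ref{char}) and $H=KWZ$, among continuous fields with $|H|\le K$, then gives a unique global solution.

Next, splitting the convolution at the distance $\|u\|_1$ gives
\be
\|Wu\|_\infty\le C\|u\|_1^{1-\alpha}\qquad\text{for }|u|\le2 .
\label{Wbound}
\ee
For two initial densities at distance $\epsilon$, it follows that
\be
\|H-\tilde H\|_\infty(t)\le C\epsilon^{1-\alpha}+K\int_0^te^{K(t-s)}\|H-\tilde H\|_\infty(s)\,ds .
\ee
Gronwall's lemma yields continuous dependence for $H$, and hence for the $z_j$.

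Now let $\Im w\ge\delta>0$. By Eq.~(\ref{A1}), every disc $|z|\le r<1$ with $2\delta r>K(1-r^2)$ is forward invariant. On such a disc, put
\be
\ell=\frac{|z-\tilde z|}{\sqrt{(1-|z|^2)(1-|\tilde z|^2)}}\le\frac2{1-r^2}.
\ee
When $\ell$ is differentiated, the term $-H\cdot(z+\tilde z)/2$ from Eq.~(\ref{A2}) cancels the terms $H\cdot z/2+\tilde H\cdot\tilde z/2$ from Eq.~(\ref{A1}), up to an error of at most $|H-\tilde H|/2$. Therefore
\be
\dot\ell\le-\delta\ell+\Big(\frac\ell2+\frac1{1-r^2}\Big)|H-\tilde H|\le-\delta\ell+\frac{2|H-\tilde H|}{1-r^2},
\ee
which integrates to Eq.~(\ref{contract}).

\section{Approximation by elementary densities}
\label{appB}

Set $\omega=\tan(\varphi/2)$, which maps the frequency line, together with infinity, onto a circle. The ratio $g/L_i$ is a positive continuous function of $\varphi$, and the ratios $L_w/L_i$ are $2\pi$ times the Poisson kernels of this circle.

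By mollifying, and mixing with $1/(2\pi)$, we may assume that $\rho_{\rm in}$ is positive and continuous in $(\theta,\varphi,x)$. The function $(\rho_{\rm in}-1/(2\pi))\,g/L_i$ is then continuous and has zero mean in $\theta$. Smooth it with Poisson kernels in $\theta$ and $\varphi$, and replace the two integrals by Riemann sums. This approximates it uniformly by a finite sum $\sum_ac_a(x)(L_{w_a}/L_i)P_{\zeta_a^+}$.

Subtracting the mean in $\theta$ replaces $P_{\zeta_a^+}$ by $P_{\zeta_a^+}-P_0$, and at most doubles the error. We obtain Eq.~(\ref{elem}) with $\zeta_j=\zeta_a^-=0$. It is bounded away from zero, because the approximation is uniform. If $g=L_{i\Delta_1}$ and $\rho_{\rm in}$ does not depend on $\omega$, it is enough to smooth $\rho_{\rm in}$ in $\theta$, and all $w_a$ equal $i\Delta_1$.

\section{Convergence of the forced gradient flow}
\label{appC}

We adapt the method of Simon \cite{Simon}. Let $z_*$ be a zero of $G$. We first show that, in a neighborhood of $z_*$ in the supremum norm,
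\be
|F(z)-F(z_*)|^\vartheta\le C\|G(z)\|_2\qquad\text{for some }\vartheta\in[1/2,1).
\label{LSineq}
\ee

The Hessian $DG(z_*)$ is symmetric. It is the sum of an invertible multiplication and a compact operator, both on $L^2$ and on the continuous functions. Its kernel is finite-dimensional and consists of continuous functions. Let $\Pi$ be the orthogonal projection onto this kernel, and set $\mathcal N(z)=G(z)+\Pi(z-z_*)$. By the Fredholm alternative, $D\mathcal N(z_*)$ is invertible on both spaces. Hence $\mathcal N$ is a local analytic diffeomorphism in the supremum norm. It is also bi-Lipschitz in $L^2$ near $z_*$, since $D\mathcal N(z)-D\mathcal N(z_*)$ is multiplication by a uniformly small matrix.

Put $y=\mathcal N^{-1}(\Pi(z-z_*))$. Then $\mathcal N(z)-\mathcal N(y)=G(z)$, so that $\|z-y\|_2\le C\|G(z)\|_2$. It follows that
\be
\|G(y)\|_2\le C\|G(z)\|_2,\qquad |F(z)-F(y)|\le C\|G(z)\|_2^2 .
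\ee
The restriction $\phi$ of $F\circ\mathcal N^{-1}$ to the kernel is an analytic function of finitely many variables. Its gradient at $\mathcal N(y)$ is bounded by $C\|G(y)\|_2$. The \L ojasiewicz inequality \cite{Loj} states that $|\phi-\phi(0)|^\vartheta\le C|\nabla\phi|$ near $0$, for some $\vartheta\in[1/2,1)$. Combining these bounds gives Eq.~(\ref{LSineq}).

Now consider a solution with $\|\xi\|_\infty\le Ce^{-\delta t}$. The fields $H(\cdot,t)$ are equicontinuous in $x$, because $|Z|\le1$ and $W$ is integrable. Applying Eq.~(\ref{contract}) at two positions shows that the $z_j(\cdot,t)$ are equicontinuous too. The orbit thus has compact closure in the supremum norm, and stays away from $|z_j|=1$. On this closure, the $L^2$ and supremum topologies coincide.

Let $D(t)=\|G\|_2+e^{-\delta t}$ and $E(t)=F(z(t))+C_1e^{-2\delta t}$. For $C_1$ large enough, Eq.~(\ref{grad}) gives
\be
\dot E\le-cD^2,\qquad \|\dot z\|_2\le CD .
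\ee
Since $E$ is bounded below, it decreases to a limit $E_\infty$, and $D^2$ is integrable. We may therefore choose times $t_k\to\infty$ at which $D\to0$ and $z\to z_*$. Then $G(z_*)=0$ and $F(z_*)=E_\infty$.

While $z$ stays in the neighborhood where Eq.~(\ref{LSineq}) holds, we have $(E-E_\infty)^\vartheta\le CD$, and so
\be
\|\dot z\|_2\le-C\frac{d}{dt}(E-E_\infty)^{1-\vartheta}.
\ee
The $L^2$ length of the orbit from $t_k$ until it leaves this neighborhood is thus at most $C(E(t_k)-E_\infty)^{1-\vartheta}$, which tends to zero. For large $k$ the orbit therefore never leaves, and $z(t)\to z_*$ uniformly.

\begin{thebibliography}{99}
\bibitem{PRK} A. Pikovsky, M. Rosenblum, and J. Kurths, \emph{Synchronization: A Universal Concept in Nonlinear Sciences} (Cambridge University Press, 2001).
\bibitem{Kuramoto} Y. Kuramoto, \emph{Chemical Oscillations, Waves, and Turbulence} (Springer, 1984).
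\bibitem{Strogatz} S. H. Strogatz, Physica D \textbf{143}, 1 (2000).
\bibitem{RW} J. L. Rogers and L. T. Wille, Phys. Rev. E \textbf{54}, R2193 (1996).
\bibitem{GPR} S. Gupta, M. Potters, and S. Ruffo, Phys. Rev. E \textbf{85}, 066201 (2012); arXiv:1203.0661.
\bibitem{GCR} S. Gupta, A. Campa, and S. Ruffo, Phys. Rev. E \textbf{86}, 061130 (2012); arXiv:1209.6380.
\bibitem{CM} H. Chiba and G. S. Medvedev, \emph{The mean field analysis of the Kuramoto model on graphs II}, arXiv:1709.08305.
\bibitem{CHWZ} L. Chen, S.-Y. Ha, X. Wang, and V. Zhidkova, \emph{Relaxation dynamics of the continuum Kuramoto model with non-integrable kernels}, arXiv:2604.07678.
\bibitem{MS} R. Mirollo and S. H. Strogatz, J. Nonlinear Sci. \textbf{17}, 309 (2007).
\bibitem{DFG} H. Dietert, B. Fernandez, and D. G\'erard-Varet, Commun. Pure Appl. Math. \textbf{71}, 953 (2018).
\bibitem{WSG} D. A. Wiley, S. H. Strogatz, and M. Girvan, Chaos \textbf{16}, 015103 (2006).
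\bibitem{OWL} O. E. Omel'chenko, M. Wolfrum, and C. R. Laing, Chaos \textbf{24}, 023102 (2014).
\bibitem{CH} R. G. Casten and C. J. Holland, J. Differential Equations \textbf{27}, 266 (1978); H. Matano, Publ. RIMS Kyoto Univ. \textbf{15}, 401 (1979).
\bibitem{CCM} X. Cabr\'e, G. Csat\'o, and A. Mas, arXiv:2404.06462, Appendix C.
\bibitem{LS} H. B. Lawson and J. Simons, Ann. Math. \textbf{98}, 427 (1973); Y. L. Xin, Duke Math. J. \textbf{47}, 609 (1980).
\bibitem{OA} E. Ott and T. M. Antonsen, Chaos \textbf{18}, 037113 (2008); \textbf{19}, 023117 (2009).
\bibitem{Schoenberg} I. J. Schoenberg, Trans. Amer. Math. Soc. \textbf{44}, 522 (1938).
\bibitem{MMS} S. Watanabe and S. H. Strogatz, Physica D \textbf{74}, 197 (1994); S. A. Marvel, R. E. Mirollo, and S. H. Strogatz, Chaos \textbf{19}, 043104 (2009).
\bibitem{DF} H. Dietert and B. Fernandez, \emph{The mathematics of asymptotic stability in the Kuramoto model}, arXiv:1801.01309.
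\bibitem{Henry} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations} (Springer, 1981).
\bibitem{Simon} L. Simon, Ann. Math. \textbf{118}, 525 (1983).
\bibitem{Loj} S. \L ojasiewicz, in \emph{Les \'Equations aux D\'eriv\'ees Partielles} (CNRS, Paris, 1963), p. 87.
\end{thebibliography}
\end{document}
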